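\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\base}{\mathrm{b}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bK}{\overline{K}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{hyp}[prop]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Groups of bounded relational complexity]{On the structure of a finite permutation group of bounded relational complexity}
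\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group of degree $t$ and relational complexity $k$. We prove that a point stabilizer contains a subgroup, of index at most $t^{k+C}$ in $G$, that is joined to $G$ by a chain in which each step is either a regular action or the natural action of an alternating or symmetric group. Here $C$ is an absolute constant, and the exponent is best possible up to the value of $C$.

This is a coordinatization theorem for finite homogeneous structures. It does not assume primitivity and, unlike the theory of Cherlin and Lachlan, it does not bound the number of relations. It follows that a composition factor of $G$ is alternating or has order at most $t^{k+C}$. We also show that a primitive group that is not large-base has order at most $t^{k+C}$ and a base of size at most $2k+C$.
\end{abstract}

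\maketitle

\section{Introduction}\label{s: intro}

This paper asks what a bound on the relational complexity, $\RC(G)$, says about the structure of a finite permutation group $G$. Equivalently, we want to know what a finite homogeneous structure looks like when the arity of its relations is bounded.

If the \emph{number} of relations is bounded too, then the answer is given by Lachlan's theory \cite{lachlan}, whose main group-theoretic step is due to Cherlin and Lachlan \cite{cl}. The structures fall into finitely many families, and within a family only the sizes of certain sets carrying a symmetric group can vary. All the bounds in that theory depend on the number of relations. The study of the arity on its own was begun in \cite{cms, cherlin1}.

Most of what is known about the arity alone concerns primitive groups. Those with $\RC(G)=2$ were classified in \cite{cherlin2, wiscons, glis}. At the other extreme there is the following result of Gill, Lod\`a and Spiga \cite{glos}, which was our starting point. A primitive group is \emph{large-base} if it lies between $\Alt(n)^\ell$ and $\Sym(n)\wr\Sym(\ell)$, acting on $\ell$-tuples of $j$-subsets of an $n$-set. All logarithms are to base $2$.

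\begin{thm}[\cite{glos}]\label{t: glos}
A primitive group $G$ of degree $t$ is large-base or satisfies $\RC(G)<9\log t+1$.
\end{thm}

Kelsey and Roney-Dougal \cite{krd} replaced $9$ by $5$. Lower bounds and exact values are known for particular families, including linear groups on subspaces \cite{fkr}, groups of diagonal type \cite{hrd} and some affine groups \cite{dvgs}. For imprimitive groups, attention has centred on the case $\RC(G)=2$ for specific groups $G$; see, for instance, \cite{dvg}.

We prove a structure theorem that holds in every arity and for every finite transitive group. Two definitions are needed to state it.

\subsection{Definitions}

Let a finite group $G$ act on a finite set $\Omega$, not necessarily faithfully. Two tuples over $\Omega$ of the same length are \emph{$k$-equivalent} if, for every choice of $k$ positions, some element of $G$ maps the entries of the first in those positions to the corresponding entries of the second. The \emph{relational complexity} $\RC(G)=\RC(G,\Omega)$ is the least $k\geq 2$ such that $k$-equivalent tuples of length at least $k$ always lie in the same $G$-orbit. For a faithful action, it is the least $k\geq2$ such that $G$ is the automorphism group of a homogeneous structure on $\Omega$ with relations of arity at most $k$; see \cite[\S1.1]{glis}. We write $\base(G)$ for the minimum size of a base.

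Regular groups and symmetric groups both have relational complexity $2$, so any structure theorem must allow for both. They give the two kinds of step in the next definition.

\begin{defn}
A subgroup $K$ of $G$ is \emph{tame} in $G$ if there is a chain $G=G_0\geq G_1\geq\dots\geq G_r=K$ such that, for each $i<r$, one of the following holds:
\begin{enumerate}
\item $G_{i+1}$ is normal in $G_i$ (a \emph{normal step});
\item $n=|G_i:G_{i+1}|\geq 7$, and $G_i$ induces $\Alt(n)$ or $\Sym(n)$ on the cosets of $G_{i+1}$ (an \emph{alternating step}).
\end{enumerate}
\end{defn}

\subsection{Main results}

In the following statements $C$ is an absolute constant, which we take to be an integer.

\begin{thm}\label{t: main}
Let $G$ be a finite transitive permutation group of degree $t$, and let $k=\RC(G)$. Then every point stabilizer contains a subgroup $K$ that is tame in $G$ and satisfies
\[
|G:K|\leq t^{k+C}.
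\]
\end{thm}

In terms of structures, a finite transitive homogeneous structure of arity $k$ is a quotient of a $G$-set of size at most $t^{k+C}$ of the following kind. The set consists of the leaves of a rooted tree on which $G$ acts, and the stabilizer of each node induces a regular, alternating or symmetric group on the children of that node.

The exponent is best possible up to the value of $C$. Let $G=\AGL_d(2)$ with $d\geq5$, so that $t=2^d$. Then $k\leq d+1$ by \cite[Theorem~1]{dvgs}. The only tame subgroup of $G$ that fixes a point is trivial, and $|G|>t^d\geq t^{k-1}$.

Theorem~\ref{t: main} gives restrictions on $G$ as an abstract group.

\begin{cor}\label{c: factors}
Let $G$ be a finite permutation group of degree $t$, and let $k=\RC(G)$.
\begin{enumerate}
\item Every composition factor of $G$ is alternating or has order at most $t^{k+C}$.
\item If $G$ preserves a connected graph of maximum valency $d$ on its domain, then every composition factor of a point stabilizer is alternating or has order at most $d^{k+C}$.
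\item If $G$ is transitive and has no composition factor $\Alt(n)$ with $n\geq7$, then every point stabilizer contains a subnormal subgroup of $G$ of index at most $t^{k+C}$ in $G$.
\end{enumerate}
\end{cor}

For primitive groups we obtain a lower bound to set against Theorem~\ref{t: glos}, with the same family of exceptions.

\begin{thm}\label{t: primitive}
Let $G$ be a finite primitive group of degree $t>1$ that is not large-base. Then
\[
\RC(G)\geq\frac{\log|G|}{\log t}-C\qquad\text{and}\qquad \base(G)\leq 2\,\RC(G)+C.
\]
\end{thm}

So bounded relational complexity forces such a group to have polynomial order, just as a restriction on composition factors does in the theorem of Babai, Cameron and P\'alfy \cite{bcp}. With $k=\RC(G)$, the first inequality shows that $G$ has at least $t$ orbits on $(k+C+1)$-tuples. This recovers, in a quantitative form, the fact from \cite{cl} that a large primitive homogeneous structure in a fixed finite language has a large-base automorphism group.

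Theorem~\ref{t: main} gives a necessary condition and is not a classification. For instance, it places no restriction on nilpotent groups, in which all subgroups are subnormal. We have not computed $C$. The proofs depend on the Classification of Finite Simple Groups through the results quoted in \S\ref{s: product}.

\subsection{Structure of the paper}

We argue by induction along a chain of block systems. The obstacle is that a bound on relational complexity does not pass to the action on blocks: every transitive action arises in this way from a regular one. After some background lemmas in \S\ref{s: lemmas}, we show in \S\ref{s: lifting} that the bound does pass to the blocks for certain symmetric configurations attached to perfect subgroups. This is the main new ingredient, and it requires no control of the size or structure of the blocks.

In \S\ref{s: product} we write the primitive action on blocks as a product action. We treat the action on the coordinates in \S\ref{s: top} and the individual coordinates in \S\ref{s: components}. The main results are deduced in \S\ref{s: proofs}.

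\section{Some background lemmas}\label{s: lemmas}

All groups are finite. We write $X^\infty$ for the last term of the derived series of $X$. The letter $c$ denotes a positive absolute constant, which may change from one occurrence to the next. The first lemma is standard.

\begin{lem}\label{l: inherit}
Suppose that $\RC(G,\Omega)\leq k$. Then the same bound holds for $G$ on an invariant subset, for the pointwise stabilizer of a subset $\Lambda$ on $\Omega$, and for the stabilizer of a block on that block.
\end{lem}

\begin{proof}
The first claim is clear. For the second, append an enumeration of $\Lambda$ to both tuples. For the third, an element that maps one point of a block into the block stabilizes the block.
\end{proof}

\begin{lem}\label{l: tame}
Let $K$ be tame in $G$.
\begin{enumerate}
\item If $R\unlhd G$, then $K\cap R$ is tame in $R$.
\item Images and preimages of tame subgroups under epimorphisms are tame.
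\item If $G=\prod_s\Alt(B_s)$ with all $|B_s|\geq6$, then $K=\prod_s\Alt(B_s')$, where each $B'_s\subseteq B_s$ is empty or has size at least $6$.
\end{enumerate}
\end{lem}

\begin{proof}
Preimages and normal steps cause no difficulty. Consider an alternating step $G_i>G_{i+1}$ of degree $n$, and let $R\unlhd G$. The normal subgroup $G_i\cap R$ of $G_i$ either acts trivially on the $n$ cosets or induces at least $\Alt(n)$. In the first case the two terms have the same intersection with $R$, and their images modulo $R$ form an alternating step. In the second case the intersections form an alternating step, and the images are equal. This proves (1) and (2).

In (3), a normal step deletes some factors. An alternating step comes from an epimorphism onto $\Alt(n)$. This is the projection onto one factor followed by an isomorphism, and the isomorphism is induced by a bijection because $n\geq7$. So the step deletes one letter from a set of size at least $7$.
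\end{proof}

Now fix $R\unlhd G$, and use bars for images in $\bG=G/R$. Let $P$ be a perfect subgroup of $\bG$, with full preimage $\widehat P$. We often use the following observation, which holds because $[A,B]\leq A\cap B$ for normal subgroups $A$ and $B$:
\begin{equation}\label{e: meet}
\parbox{0.85\textwidth}{if a group maps onto a perfect group, and two of its normal subgroups do too, then so does their intersection.}
\end{equation}
Thus $\widehat P$ has a smallest normal subgroup mapping onto $P$, which we denote by $P^\sharp$. The construction is in the spirit of Wielandt's work on perfect subnormal subgroups \cite{wielandt}.

The group $P^\sharp$ is normalized by $R$, and $(P^{\overline g})^\sharp=(P^\sharp)^g$ for $g\in G$. If $Q\leq P$ is perfect, then $P^\sharp\cap\widehat Q$ is normal in $\widehat Q$ and maps onto $Q$, so $Q^\sharp\leq P^\sharp$. Finally, no proper normal subgroup of $P^\sharp$ maps onto $P$. Indeed, by \eqref{e: meet} there is a smallest normal subgroup of $P^\sharp$ that does so, and it is normal in $\widehat P$.

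\begin{lem}\label{l: sharp}
Suppose that $R\leq M\leq G$ and that $K$ is tame in $M$. If $P\leq\bK$ is perfect, then $P^\sharp\leq K$.
\end{lem}

\begin{proof}
Clearly $P^\sharp\leq M$. Let $M_i\geq M_{i+1}$ be a step in the chain from $M$ to $K$, and suppose that $P^\sharp\leq M_i$. Put $Z=M_i\cap\widehat P$, so that $Z/(M_i\cap R)\cong P$. Since $P\leq\bK$, the group $M_{i+1}\cap Z$ maps onto $P$.

We claim that $M_{i+1}$ contains a normal subgroup $Z_0$ of $Z$ that maps onto $P$. For a normal step take $Z_0=M_{i+1}\cap Z$. For an alternating step in which $M_i\cap R$ acts trivially on the cosets, we have $Z=(M_{i+1}\cap Z)(M_i\cap R)\leq M_{i+1}$, and we take $Z_0=Z$. Otherwise $M_i\cap R$ induces at least the alternating group, and we take $Z_0$ to be the kernel of $Z$ on the cosets. Then $Z_0(M_i\cap R)$ has index at most $2$ in $Z$, so it equals $Z$ because $P$ is perfect. This proves the claim.

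By \eqref{e: meet}, $Z_0\cap P^\sharp$ maps onto $P$. It is normal in $P^\sharp$, so $P^\sharp\leq Z_0\leq M_{i+1}$.
\end{proof}

\section{Lifting from a block system}\label{s: lifting}

From here to the end of \S\ref{s: components} we work in the following situation.

\begin{hyp}\label{h}
The group $G$ acts transitively on $\Omega$ with $\RC(G,\Omega)\leq k$, and $\omega\in\Omega$. The subgroup $M$ is maximal in $G$ and contains $G_\omega$, and $K\leq G_\omega$ is tame in $M$. We write $\Delta$ for the set of right cosets of $M$, $\delta$ for the coset $M$, and $R$ for the kernel of $G$ on $\Delta$. Thus $\bG=G/R$ is primitive on $\Delta$, and $\bM=\bG_\delta$.
\end{hyp}

Our goal is the following result, which is the inductive step for Theorem~\ref{t: main}.

\begin{prop}\label{p: step}
Under Hypothesis~\ref{h}, there is a perfect subgroup $L\leq\bK$, possibly trivial, that is tame in $\bG$ and satisfies $|\bK:L|\leq|\Delta|^{k+c}$. If $\bK=\bM$ and $\bG$ is not large-base, then we may take $L=1$.
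\end{prop}

\subsection{The lifting lemma}

In this section $I$ and $I'$ denote subsets of $\{1,\dots,k+1\}$ of size $k-1$, and $J$ denotes a subset of size $k$.

\begin{lem}\label{l: lift}
Let $x_1,\dots,x_{k+1},y,y'\in\bG$. Let $P$, $P_I$ (for all $I$) and $P_J$ (for all $J$) be perfect subgroups of $\bG$ such that:
\begin{itemize}
\item[(a)] $P_I\leq\bK^{x_i}$ when $i\in I$, and $P_J\leq P_I$ when $I\subset J$;
\item[(b)] $P\leq\bK^y$, and the groups $P_I$ are all conjugate under $P$;
\item[(c)] $y'\in\bK yP_J$ for every $J$.
\end{itemize}
Then some $g\in\bG$ fixes $\delta^{x_1},\dots,\delta^{x_{k+1}}$ and maps $\delta^y$ to $\delta^{y'}$. If every $P_I$ lies in $\bK$, then $g$ can be chosen to fix $\delta$ as well.
\end{lem}

\begin{proof}
The group $\bG$ permutes the $R$-orbits on $\Omega$, and $\bK$ stabilizes $\omega^R$. For $x\in\bG$ put $\Omega_x=(\omega^R)^x$. If $Q\leq\bK^x$ is perfect, then $Q^\sharp$ fixes a point of $\Omega_x$ by Lemma~\ref{l: sharp}. Since $R$ normalizes $Q^\sharp$, it follows that $Q^\sharp$ fixes $\Omega_x$ pointwise.

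Choose $\alpha_i\in\Omega_{x_i}$ and $\beta\in\Omega_y$. Let $F_I$ be the setwise stabilizer of $\Omega_y$ in $P_I^\sharp$, and put
\[
O_I=\beta^{P_I^\sharp}\cap\Omega_{y'}.
\]
If $u\in P_I^\sharp$ maps $\Omega_y$ to $\Omega_{y'}$, then $O_I=(\beta^{F_I})^u$.

We claim that $O_I$ is non-empty and independent of $I$. By (b), the groups $F_I$ are conjugate under $P^\sharp$, which fixes $\Omega_y$ pointwise. Hence $\beta^{F_I}$ is independent of $I$. Now let $I,I'\subset J$. By (c), some $u\in P_J^\sharp$ maps $\Omega_y$ to $\Omega_{y'}$, and $u$ lies in both $P_I^\sharp$ and $P_{I'}^\sharp$ by (a). Therefore $O_I=O_{I'}\neq\emptyset$. Any two $(k-1)$-subsets are linked by a sequence of such exchanges, and the claim follows.

Take $\beta'$ in this common set. For each $I$, some element of $P_I^\sharp$ maps $\beta$ to $\beta'$, and this element fixes $\alpha_i$ for all $i\in I$. So the tuples
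\[
(\alpha_1,\dots,\alpha_{k+1},\beta)\qquad\text{and}\qquad(\alpha_1,\dots,\alpha_{k+1},\beta')
\]
are $k$-equivalent. Some element of $G$ therefore maps the first to the second, and its image in $\bG$ is as required. If every $P_I$ lies in $\bK$, then every $P_I^\sharp$ fixes $\omega$, and we may append $\omega$ to both tuples.
\end{proof}

\subsection{Two configurations}

We apply Lemma~\ref{l: lift} to two configurations. Each consists of a group $X$, a transitive $X$-set $\Theta$, and points $a_1,\dots,a_{k+1},b,b'\in\Theta$. They are versions of the known witnesses to the relational complexity of linear groups and of symmetric groups on subsets; see \cite{cherlin1, cms}.

\smallskip
\noindent\emph{The linear configuration.} Here $X=\SL_m(q)$ with $m\geq k+3$, and $\Theta$ is the set of non-zero vectors of the natural module. The vectors $a_1,\dots,a_{k+1},b'$ are linearly independent, and $b=a_1+\dots+a_{k+1}$.

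\smallskip
\noindent\emph{The parity configuration.} Here $X=\Alt(D)$ with $D=\F_2^{k+3}$, and $\Theta$ is the set of subsets of $D$ of size $2^{k+2}$. We put
\[
a_i=\{z\mid z_i=1\},\qquad b=\{z\mid z_1+\dots+z_{k+1}=1\},\qquad b'=\{z\mid z_{k+2}=1\}.
\]
The sets $a_1,\dots,a_{k+1}$ divide $D$ into $2^{k+1}$ \emph{cells} of size $4$. The set $b$ consists of the points lying in an odd number of the $a_i$, so it is a union of cells. The set $b'$ bisects every cell.

\smallskip
In both cases put $X_0=(X_b)^\infty$. For $S=I$ or $J$, put $X_S=(\bigcap_{i\in S}X_{a_i})^\infty$.

\begin{lem}\label{l: config}
In both configurations the groups $X_I$ are conjugate under $X_0$. Moreover, if $h\in X$ maps $b$ to $b'$, then $h\in X_0X_J$ for every $J$.
\end{lem}

\begin{proof}
In the linear case the pointwise stabilizer of at most $k$ independent vectors is perfect, and $X$ is transitive on independent $r$-tuples for each $r\leq k+1$. Both claims follow, because the $a_i$ with $i\in J$, together with either one of $b$ and $b'$, are independent.

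In the parity case $X_0=\Alt(b)\times\Alt(D\setminus b)$. The $a_i$ with $i\in S$ divide $D$ into equal parts of size at least $8$, and $X_S$ is the product of the alternating groups on these parts. Each part is bisected by $b$ and by $b'$. Hence some permutation preserves $b$ and carries the parts for $I$ to the parts for $I'$. Multiplying by transpositions inside half-parts, we can put this permutation in $X_0$.

Similarly, some $x\in X_J$ maps $b$ to $b'$. Then $hx^{-1}\in X_b$. Now $X_0$ has index $2$ in $X_b$, and $X_J$ contains an element of $X_b\setminus X_0$, namely a product of two transpositions, one in each half of a single part. So $X_b\subseteq X_0X_J$, and $h\in X_0X_J$.
\end{proof}

\begin{lem}\label{l: equivariant}
Let $(X,\Theta)$ be either configuration. Let $Y\leq\bK$, let $\rho\colon Y\to X$ be an epimorphism, and let $\tau\colon\Theta\to\bG$ satisfy $\tau(\theta)^z=\tau(\theta^{\rho(z)})$ for all $\theta\in\Theta$ and $z\in Y$. Then some element of $\bM$ fixes every $\delta^{\tau(a_i)}$ and maps $\delta^{\tau(b)}$ to $\delta^{\tau(b')}$.
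\end{lem}

\begin{proof}
Put $P=\rho^{-1}(X_0)^\infty$ and $P_S=\rho^{-1}(X_S)^\infty$. These subgroups of $\bK$ map onto $X_0$ and $X_S$. Put $x_i=\tau(a_i)$, $y=\tau(b)$ and $y'=\tau(b')$. Then $P$ centralizes $y$, and $P_I$ centralizes $x_i$ for $i\in I$. With Lemma~\ref{l: config}, this gives conditions (a) and (b) of Lemma~\ref{l: lift}. By Lemma~\ref{l: config} again, there is $z\in P_J$ with $b^{\rho(z)}=b'$. Then $y'=z^{-1}yz\in\bK yP_J$, which is condition (c).
\end{proof}

\section{Product actions}\label{s: product}

By the O'Nan--Scott Theorem \cite[Chapter~4]{dm}, we may write
\[
\Delta=\Gamma_1\times\dots\times\Gamma_\ell,\qquad \delta=(\gamma_1,\dots,\gamma_\ell),\qquad \ell\geq1,
\]
in such a way that the following holds. The group $\bG$ acts on the disjoint union of the $\Gamma_i$, permuting them transitively, and its action on $\Delta$ is the resulting product action. It has a normal subgroup $N_1\times\dots\times N_\ell$, where $N_i$ is faithful and transitive on $\Gamma_i$ and trivial on the other coordinates. The group $H_i$ induced on $\Gamma_i$ by the stabilizer of the $i$th coordinate is one of the following:
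\begin{itemize}
\item a primitive almost simple or diagonal group with socle $N_i$;
\item an affine group with translation group $N_i$, whose point stabilizer is an irreducible and primitive linear group;
\item a subgroup of the holomorph of a regular non-abelian simple group $N_i$.
\end{itemize}
For affine $\bG$ one uses an imprimitivity decomposition with as many summands as possible. The last case accounts for twisted wreath products. When a single coordinate is under discussion we write $H,N,\Gamma,\gamma$, dropping the index.

We need three known results.

\begin{thm}[\cite{ps}]\label{t: ps}
A primitive group of degree $n$ that does not contain $\Alt(n)$ has order less than $4^n$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{ls99}}]\label{t: ck}
An almost simple primitive group has base size at most $c$, unless its socle is alternating and it acts on subsets or partitions, or its socle is classical and it has a subspace action.
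\end{thm}

In a \emph{subspace action} on a natural module $V$ of dimension $d$, a point is one of the following; see \cite[\S3]{hlm}.
\begin{itemize}
\item A subspace $U$, which we may take to have dimension $j\leq d/2$. If there is a form, then $U$ is totally singular, non-degenerate, or a non-singular $1$-space of an orthogonal space in characteristic $2$.
\item In the linear case, a pair $\{U,U'\}$ with $\dim U=j<d/2$ and $\dim U'=d-j$, where $U<U'$ or $V=U\oplus U'$.
\item In the symplectic case in characteristic $2$, a quadratic form polarizing to the given form. Here we set $j=1$.
\end{itemize}

\begin{thm}[{\cite{ls14}; see also \cite[Theorem~3.17]{dhm}}]\label{t: ls}
Let $S\leq\GL(V)$ be a finite irreducible primitive linear group with $\base(S)>c$. Then $S$ is semilinear over a field $\F_q$ and preserves a decomposition $V=V_1\otimes_{\F_q}V_2$ with $\dim V_1\leq\dim V_2=d$. Moreover $S$ has a normal subgroup $A$, acting on the factor $V_2$ alone, that is either an alternating group on its fully deleted permutation module or a quasisimple classical group of dimension $d$ over a subfield of $\F_q$.
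\end{thm}

\begin{lem}\label{l: list}
Either $|H|\leq|\Gamma|^c$, or one of the following holds. The parameters $n$ and $d$ may be assumed to exceed any prescribed absolute constant.
\begin{enumerate}
\item[(A)] $N=\Alt(n)$, and $\Gamma$ is the set of $j$-subsets with $j\leq n/2$, or the set of partitions into $r$ parts of size $s\geq6$.
\item[(B)] $H_\gamma$ has a normal subgroup $A=\Alt(n)$ of index at most $|\Gamma|^c$, and $|\Gamma|\geq2^{n-2}$. Either $H$ is affine and $N$ contains the fully deleted permutation module for $A$ over the prime field, or $H$ is diagonal and $A$ permutes the entries of $N=T^n$.
\item[(C)] $H$ is affine, and $H_\gamma$ has a classical normal subgroup $A$ as in Theorem~\ref{t: ls}, of index at most $|\Gamma|^c$.
\item[(D)] $N$ is classical of dimension $d$, and $H$ has a subspace action with $j\leq d/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $|H|\leq|\Gamma|^{\base(H)}$, and that $|\Aut(T)|\leq|T|^2$ for $T$ simple. The second fact settles subgroups of the holomorph.

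Let $H$ be diagonal with socle $T^n$, so that $|\Gamma|=|T|^{n-1}$ and $\Inn(T)\leq H_\gamma\leq\Aut(T)\times\Sym(n)$. If $n>2$, the projection to $\Sym(n)$ is primitive. By Theorem~\ref{t: ps} we may assume that $n$ is large and that this projection contains $\Alt(n)$. As $\Out(T)$ is soluble, $H_\gamma^\infty=\Inn(T)\times\Alt(n)$, and (B) holds.

If $H$ is affine, apply Theorem~\ref{t: ls} to $H_\gamma$. The index of $A$ is at most $|\GL(V_1)|\,|\Out(A)|\log q\leq|\Gamma|^c$, and (B) or (C) holds.

If $H$ is almost simple, apply Theorem~\ref{t: ck}. For partitions we have
\begin{equation}\label{e: partitions}
|\Gamma|=\prod_{i=2}^r\binom{is-1}{s-1}\geq r!\geq2^{r-1},
\end{equation}
so $|H|\leq|\Gamma|^c$ when $s\leq5$. For a subspace action over $\F_q$ with $j>d/4$, the degrees in \cite[Table~4.1.2]{bg} give $|\Gamma|\geq q^{d^2/c}$, and again $|H|\leq|\Gamma|^c$.

Finally, in each of (A)--(D), a bound on $n$ or $d$ gives $|H|\leq|\Gamma|^c$.
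\end{proof}

Let $M_0$ be the kernel of the action of $\bM$ on the set of coordinates, and put $K_0=\bK\cap M_0$. By Lemma~\ref{l: tame}, $K_0$ is tame in $M_0$. We deal with $\bK/K_0$ and $K_0$ in turn.

\section{The action on the coordinates}\label{s: top}

The main result of this section is the following.

\begin{prop}\label{p: top}
$|\bK:K_0|\leq(2^{k+c}|\Gamma|)^\ell$.
\end{prop}

We first bound the degree of an alternating group acting on sets of coordinates. The proof uses the classical construction of a $3$-cycle as a commutator.

\begin{lem}\label{l: giant}
Suppose that a subgroup of $\bK$ permutes $n$ disjoint sets of coordinates, each of size $m$, and induces at least $\Alt(n)$ on them. Then $n\leq2^{k+5}m|\Gamma|$.
\end{lem}

\begin{proof}
For each of the $n$ sets, form the union of the corresponding $\Gamma_i$. Call these unions \emph{fibres}; each has size $s=m|\Gamma|\geq2$. Let $Z$ be the union of the fibres, and fix one fibre $Z_0$.

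Suppose that $n>2^{k+5}s\geq2^{k+3}(s+4)$, and put $r=2^{k+3}-1$. Choose sets $\Sigma_1,\dots,\Sigma_r$, each consisting of $s+4$ fibres, any two of which have exactly $Z_0$ in common. Let $Q_i$ be the preimage of $\Alt(\Sigma_i)$ in the given subgroup. The kernel of $Q_i$ on a fibre outside $\Sigma_i$ has index at most $s!$, so it maps onto the simple group $\Alt(\Sigma_i)$. By \eqref{e: meet}, so does the intersection of these kernels. Hence there is $g_i\in Q_i$ that moves $Z_0$ to another fibre $Z_i\in\Sigma_i$ and fixes every fibre outside $\Sigma_i$ pointwise.

Let $\sigma_i$ be the involution of $Z$ that swaps $z$ and $z^{g_i}$ for each $z\in Z_0$. The $\sigma_i$ generate a copy of $\Sym(D)$, where $D=\{0,1,\dots,r\}$, acting on $Z_0\cup\dots\cup Z_r\cong Z_0\times D$ through the second factor. Now work in $\Sym(Z)$, and let $i\geq2$. The permutations $g_i$ and $\sigma_i$ agree on the support of $g_1$, while $g_1$ and $\sigma_1$ agree on the support of $\sigma_i$. Therefore
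\[
[g_1,g_i]=[g_1,\sigma_i]=[\sigma_1,\sigma_i],
\]
and this is a $3$-cycle on $\{0,1,i\}$. So $Y=\langle[g_1,g_i]\mid 2\leq i\leq r\rangle\leq\bK$ induces on $Z$ exactly the subgroup $\Alt(D)$ of this copy of $\Sym(D)$.

Choose a coordinate $p$ with $\Gamma_p\subseteq Z_0$, and an element $\nu_0\in N_p$ that moves $\gamma_p$. Put $\nu_i=\nu_0^{g_i}=\nu_0^{\sigma_i}$. The elements $\nu_0,\dots,\nu_r$ act on distinct coordinates, and $Y$ permutes them by conjugation as it permutes $D$. Identify $D$ with $\F_2^{k+3}$, and with this set of coordinates. In the parity configuration put $\tau(\theta)=\prod_{i\in\theta}\nu_i$. Then $\delta^{\tau(\theta)}$ differs from $\delta$ precisely in the coordinates belonging to $\theta$.

By Lemma~\ref{l: equivariant}, some permutation of the coordinates preserves every $a_i$ and maps $b$ to $b'$. This is impossible, because $b$ is the set of coordinates lying in an odd number of the $a_i$.
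\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: top}]
Form a $\bK$-invariant forest whose nodes are sets of coordinates, as follows. The roots are the orbits of $\bK$. The children of a node $v$ with $|v|>1$ form a system of maximal proper blocks for the stabilizer of $v$. Suppose that $v$ has $n_v$ children, each of size $m_v$, and let $S_v$ be the primitive group induced on them. Filtering by the levels of the forest gives $|\bK:K_0|\leq\prod_v|S_v|$.

If $S_v$ does not contain $\Alt(n_v)$, then $|S_v|\leq16^{n_v-1}$ by Theorem~\ref{t: ps}. Otherwise $|S_v|\leq n_v^{n_v-1}$, and Lemma~\ref{l: giant} applies. In both cases
\[
|S_v|\leq(2^{k+5}m_v|\Gamma|)^{n_v-1}.
\]
The forest has $\ell$ leaves, so $\sum_v(n_v-1)\leq\ell$. Also, summing over all nodes $w$,
\[
\sum_vn_v\log m_v\leq\sum_w\log|w|=\sum_{i=1}^\ell\ \sum_{w\ni i}\frac{\log|w|}{|w|}\leq c\ell,
\]
because the sizes of the nodes containing $i$ at least double at each level. The result follows.
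\end{proof}

\section{The individual coordinates}\label{s: components}

Put $\kappa=\min(k,\log|\Gamma|)$. In this section we prove the following.

\begin{prop}\label{p: base}
There is a perfect subgroup $L\leq K_0$ that is tame in $\bG$ and satisfies $|K_0:L|\leq|\Delta|^{\kappa+c}$. If $\bK=\bM$ and $\bG$ is not large-base, then we may take $L=1$.
\end{prop}

If $|H|\leq|\Gamma|^c$, then $L=1$ will do. We go through the other cases of Lemma~\ref{l: list}.

\subsection{Subsets and partitions}

Assume (A). In the action on subsets, regard $\gamma_i$ as a partition with two parts. Let $A_i\leq N_i$ be the product of the groups $\Alt(B)$, taken over the parts $B$ of $\gamma_i$ of size at least $6$. This is a normal subgroup of $(H_i)_{\gamma_i}$. Its index is bounded for subsets, and is at most $2^rr!\leq|\Gamma|^c$ for partitions, by \eqref{e: partitions}.

Thus $A^*=\prod_iA_i$ is normal in $M_0$, of index at most $|\Delta|^c$. By Lemma~\ref{l: tame}, $K_0\cap A^*$ is a direct product of groups $\Alt(B')$ with $|B'|\geq6$, where each part $B$ of each $\gamma_i$ contains at most one of the sets $B'$. We call these sets \emph{pieces}.

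\begin{lem}\label{l: pieces}
In each coordinate, at most one piece has size $2^{k+2}$ or more.
\end{lem}

\begin{proof}
Suppose that two parts $B_1$ and $B_2$ of $\gamma$ contain such pieces. Place the parity configuration on the letters so that $b$ lies in the first piece and $D\setminus b$ lies in the second. Then $X\leq N$ and $X_0\leq\bK$. Choose $x_i,h\in X$ with $b^{x_i}=a_i$ and $b^h=b'$. For $i\in I$ we have $X_I\leq X_0^{x_i}\leq\bK^{x_i}$. By Lemma~\ref{l: config} we may apply Lemma~\ref{l: lift} with $y=1$, $y'=h$, $P=X_0$, $P_I=X_I$ and $P_J=X_J$.

The resulting element fixes $\delta^{x_1}$ and $\delta^{x_2}$. These points differ in our coordinate and in no other, so the element fixes that coordinate. It therefore induces an element of $\Sym(n)$ that fixes every $\gamma^{x_i}$ and maps $\gamma$ to $\gamma^h$.

Consider the common refinement of the partitions $\gamma^{x_i}$. Its parts inside $B_1\cup B_2$ are the $2^{k+1}$ cells of $D$, with $B_1\setminus D$ added to one cell and $B_2\setminus D$ to another. Its other parts are parts of both $\gamma$ and $\gamma^h$. So $\gamma$ splits at most two parts of the refinement, whereas $\gamma^h$ splits $2^{k+1}$ of them. This is a contradiction.
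\end{proof}

We now keep at most one piece in each coordinate, and let $L$ be the product of the alternating groups on the pieces kept. Then $L$ is perfect. It is tame in $N_1\times\dots\times N_\ell$, as we see by deleting factors and then deleting letters one at a time. Hence it is tame in $\bG$.

For subsets, keep a largest piece, if there is one. A remaining piece has size at most $u=\min(2^{k+2},j)$. Since $|\Gamma|\geq2^j$, its alternating group has order at most $u^j\leq|\Gamma|^{\log u}\leq|\Gamma|^{\kappa+2}$.

For partitions, keep a piece only if it has size at least $2^{k+2}$. The remaining pieces have size at most $u=\min(2^{k+2},s)$. In \eqref{e: partitions} the first factor is at least $2^{2s}/(4s+2)$ and every factor is at least $2^s$, so $2^n\leq(4s+2)|\Gamma|$. Hence the alternating groups on the remaining pieces of one coordinate have total order at most
\[
u^n\leq|\Gamma|^{\log u}(4s+2)^{\log s}\leq|\Gamma|^{\kappa+c}.
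\]
If $\bK=\bM$, then the pieces are the parts themselves. These all have the same size, so by Lemma~\ref{l: pieces} none is kept and $L=1$. This proves Proposition~\ref{p: base} in case (A).

\subsection{A reduction for the other cases}

In cases (B), (C) and (D) we take $L=1$. Let $K^{(i)}$ be the kernel of $K_0$ on $\Gamma_1\cup\dots\cup\Gamma_{i-1}$, and let $K_i$ be the group that $K^{(i)}$ induces on $\Gamma_i$. Then $|K_0|=\prod_{i=1}^\ell|K_i|$. We fix a coordinate, write $K_*$ for the corresponding group $K_i$, and must prove that
\begin{equation}\label{e: goal}
|K_*|\leq|\Gamma|^{\kappa+c}.
\end{equation}

Since $\bG$ contains every $N_i$, the stabilizer of our coordinate in $\bM$ induces all of $H_\gamma$. So $M_0$ induces a normal subgroup of $H_\gamma$. As $K^{(i)}$ is tame in $M_0$, Lemma~\ref{l: tame} shows that $K_*$ is tame in $H_\gamma$.

\begin{lem}\label{l: local}
Let $(X,\Theta)$ be either configuration, with $X\leq K_*$. Let $\tau\colon\Theta\to N$ be $X$-equivariant, where $X$ acts on $N$ by conjugation, and suppose that $\gamma^{\tau(a_1)}\neq\gamma$. Then some element of $H_\gamma$ fixes $\gamma^{\tau(a_1)},\dots,\gamma^{\tau(a_{k+1})}$ and maps $\gamma^{\tau(b)}$ to $\gamma^{\tau(b')}$.
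\end{lem}

\begin{proof}
Apply Lemma~\ref{l: equivariant} to the preimage $Y$ of $X$ in $K^{(i)}$. The resulting element fixes $\delta$ and $\delta^{\tau(a_1)}$, so it fixes the one coordinate in which they differ.
\end{proof}

\subsection{An alternating normal subgroup of the stabilizer}

Assume (B). By Lemma~\ref{l: tame}, $K_*\cap A=\Alt(B')$ for some set $B'$ of letters. We claim that $|B'|\leq2^{k+4}$.

If not, place the parity configuration on a set $D\subseteq B'$, and note that $|D|<n/2$. For $\theta\in\Theta$, define a function $f_\theta$ on the $n$ letters as follows.
\begin{itemize}
\item In the affine case in odd characteristic, $f_\theta$ is $1$ on $\theta$, $-1$ on $D\setminus\theta$, and $0$ elsewhere.
\item In the affine case in characteristic $2$, $f_\theta$ is the indicator function of $\theta$.
\item In the diagonal case, $f_\theta$ takes a fixed non-identity value in $T$ on $\theta$, and is the identity elsewhere.
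\end{itemize}
In the affine cases the values sum to zero. So in every case $f_\theta$ defines an element $\tau(\theta)\in N$, and $\tau$ is $X$-equivariant.

The point $\gamma^{\tau(\theta)}$ is the class of $f_\theta$ under translation by constants, so it differs from $\gamma$. Since $f_\theta$ takes the neutral value on more than half of the letters, the stabilizer of this point in $A$ is the stabilizer of the function $f_\theta$.

Let $A_0$ be the subgroup of $A$ fixing every $\gamma^{\tau(a_i)}$. It preserves each $a_i$, hence $b$, and in the first case it also preserves $D$. So it fixes $\gamma^{\tau(b)}$. It contains a $3$-cycle inside a cell, so it moves $\gamma^{\tau(b')}$. But the element given by Lemma~\ref{l: local} normalizes $A_0$ and maps the first of these points to the second. This contradiction proves the claim.

If $B'$ is non-empty, then $\log|B'|\leq\kappa+4$, and
\[
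|\Alt(B')|\leq|B'|^{n-2}\leq|\Gamma|^{\log|B'|}\leq|\Gamma|^{\kappa+4}.
\]
Since $|H_\gamma:A|\leq|\Gamma|^c$, we obtain \eqref{e: goal}.

\subsection{Classical groups}

Assume (C) or (D). We treat these cases together by means of the next lemma.

\begin{lem}\label{l: classical}
There are subgroups $X\leq E\leq H_\gamma$, with $E$ quasisimple and $X$ a special linear group of dimension $m\geq d/5$, such that:
\begin{enumerate}
\item $|H_\gamma:E|\,|Z(E)|\leq|\Gamma|^c$;
\item $|H|\leq|\Gamma|^{m+c}$ and $m\leq\log|\Gamma|+c$;
\item if $X\leq K_*$, then $m\leq k+2$.
\end{enumerate}
\end{lem}

\begin{proof}
To prove (3), we suppose that $X\leq K_*$ and $m\geq k+3$, and obtain a contradiction from Lemma~\ref{l: local} and the linear configuration.

\smallskip
\noindent\emph{Case (C).} Take $E=A$. The group $N$ contains a copy $V_0$ of the natural module of $A$. Let $U_0=V_0$ if $A$ is linear, and otherwise let $U_0$ be a maximal totally singular subspace of $V_0$. Let $m=\dim U_0$, and let $X=\SL(U_0)$ be $A$ itself or the derived group of a Levi subgroup, respectively. The order formulae give $|A|\leq|V_0|^{m+c}$, and (1) and (2) follow. For (3), let $\tau(u)$ be translation by $u\in U_0$. The group $H_\gamma$ acts additively on $N$, so an element fixing every $a_i$ fixes $b$. This contradicts Lemma~\ref{l: local}.

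\smallskip
\noindent\emph{Case (D).} Let $\F_q$ be the field of the natural module $V$, so that $q$ is a square in the unitary case. We work with linear maps of $V$. The groups $E$ below contain no non-trivial scalars, so they embed in $N$.

Suppose first that $N$ is linear. Choose a subspace $W$ of dimension $m=d-2j$ with $W\cap U=0$, and with $W\leq U'$ if $\gamma=\{U,U'\}$. Choose a complement $W'$ to $W$ that contains $U$. Let $E=X=\SL(W)$, acting trivially on $W'$; this group fixes $\gamma$. Put $U_0=W$. Take a linear functional $\lambda$ that vanishes on $W$ but not on $U$, and for $u\in U_0$ define the transvection
\[
\tau(u)\colon v\mapsto v+\lambda(v)u.
\]

Suppose next that $V$ carries a form $(\,,)$, linear in its first argument, and that $\gamma=U$. Put $m=\lfloor d/2\rfloor-j-2$. The space $U^\perp$ contains a non-degenerate subspace of dimension at least $d-2j$, and hence $m+1$ pairwise orthogonal hyperbolic planes. Let $W$ be the sum of $m$ of them. Let $E$ be the quasisimple classical group on $W$, acting trivially on $W^\perp$. Let $U_0$ be a maximal totally singular subspace of $W$, and let $X=\SL(U_0)$ be the derived group of a corresponding Levi subgroup of $E$.

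The space $W^\perp$ is non-degenerate and contains a hyperbolic plane, so it is spanned by singular vectors. As it contains $U$, there is a singular vector $w\in W^\perp$ such that $\lambda=(\,\cdot\,,w)$ does not vanish on $U$. For $u\in U_0$ define
\[
\tau(u)\colon v\mapsto v+(v,w)u-\eta(v,u)w,
\]
where $\eta=-1$ in the symplectic case and $\eta=1$ otherwise. Since $\langle u,w\rangle$ is totally singular, this is an Eichler transformation, and it defines an element of $N$.

In both situations $\tau$ is $X$-equivariant, and $v\tau(u)=v+\lambda(v)u$ for all $v\in U$. Hence
\[
U+U\tau(u)=U\oplus\langle u\rangle\qquad(0\neq u\in U_0).
\]
Let $g$ be the element given by Lemma~\ref{l: local}. If $\gamma=\{U,U'\}$, then every $\tau(u)$ fixes $U'$. So $g$ is not a duality, since a duality would have to map $U'$ to both $U$ and $U\tau(a_1)$. Thus in every case $g$ is induced by a semilinear map that stabilizes $U$ and every $U\tau(a_i)$, and maps $U\tau(b)$ to $U\tau(b')$. This map stabilizes $U\oplus\langle a_1,\dots,a_{k+1}\rangle$, which contains $U\tau(b)$ but not $U\tau(b')$. This is a contradiction.

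Suppose finally that $\gamma$ is a quadratic form. Put $m=d/2-3$, let $W$ be an orthogonal sum of $m$ hyperbolic planes for $\gamma$, and define $E$, $U_0$ and $X$ as before with respect to $\gamma$. Let $\tau(u)$ be the symplectic transvection $v\mapsto v+(v,u)u$. As in \cite{glos}, a direct calculation using $\gamma(u)=0$ gives
\[
\gamma^{\tau(u)}=\gamma+(\,\cdot\,,u)^2.
\]
The map $u\mapsto(\,\cdot\,,u)^2$ is additive and injective, and $H$ acts additively on quadratic forms. So an element fixing $\gamma$ and every $\gamma^{\tau(a_i)}$ fixes $\gamma^{\tau(b)}$. This is again a contradiction, and (3) is proved.

It remains to check (1) and (2) in case (D). Put $\varepsilon=1$ if $N$ is linear, and $\varepsilon=\frac12$ otherwise. The order formulae and the degrees in \cite[Table~4.1.2]{bg} give
\[
|H|\leq q^{\varepsilon d^2+cd},\qquad|E/Z(E)|\geq q^{\varepsilon d^2-cjd},\qquad|\Gamma|\geq q^{j(d-2j-3)}.
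\]
Since $j\leq d/4$ and $d$ is large, these yield (1) and $m\leq\log|\Gamma|+3$. They also yield
\[
\frac{\log|H|}{\log|\Gamma|}\leq\frac{\varepsilon d}{j}+c\leq\varepsilon(d-2j)+c\leq m+c,
\]
where we used $d/j+2j\leq d+2$. This completes (2).
\end{proof}

We can now prove \eqref{e: goal}. If $E\leq K_*$, then $m\leq\kappa+c$ by parts (2) and (3) of Lemma~\ref{l: classical}, and so $|K_*|\leq|H|\leq|\Gamma|^{\kappa+c}$.

Otherwise, consider the step at which $E$ is first lost in the chain from $H_\gamma$ to $K_*$. The group $E$ acts non-trivially on the cosets at this step, so its kernel is central. Suppose that the step is alternating, of degree $n$. Then $X$ acts non-trivially on $n$ points, so $n\geq2^{m-1}\geq2^{d/5-1}$ by \cite[Theorem~5.2.2]{kl}. On the other hand, $\Alt(n)$ is a section of $H_\gamma$, and hence of a finite linear group of dimension at most $d^2$. The degree of an alternating section of a finite linear group is at most a constant times the dimension \cite[\S5.7]{dm}, so $n\leq cd^2$. As $d$ is large, this is impossible.

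So the step is normal, and its index is at least $|E/Z(E)|$. Part (1) of Lemma~\ref{l: classical} now gives $|K_*|\leq|\Gamma|^c$. This proves \eqref{e: goal}, and with it Proposition~\ref{p: base}.

\begin{proof}[Proof of Proposition~\ref{p: step}]
Take $L$ from Proposition~\ref{p: base}, and put $x=\log|\Gamma|\geq1$. Since $|\Delta|=|\Gamma|^\ell$, Propositions~\ref{p: top} and~\ref{p: base} give
\[
|\bK:L|\leq|\Delta|^{k/x+\min(k,x)+c}.
\]
Now $k/x+\min(k,x)\leq k+1$. This is clear if $x\geq k$, and for $1\leq x\leq k$ it is the inequality $(x-1)(k-x)\geq0$.
\end{proof}

\section{Proofs of the main results}\label{s: proofs}

Let $c_0$ be the constant in Proposition~\ref{p: step}, and let $C$ be an integer with $C\geq2c_0+26$.

\begin{proof}[Proof of Theorem~\ref{t: main}]
We use induction on $t$ to prove the statement for all transitive actions, faithful or not, with $\RC(G,\Omega)\leq k$. If $t=1$, take $K=G$.

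Otherwise let $\omega\in\Omega$, and let $M$ be a maximal subgroup containing $G_\omega$. By Lemma~\ref{l: inherit}, the inductive hypothesis applies to $M$ acting on the block $\omega^M$. It gives a subgroup $K\leq G_\omega$ that is tame in $M$, with $|M:K|\leq|M:G_\omega|^{k+C}$. So Hypothesis~\ref{h} holds. Take $L$ from Proposition~\ref{p: step}, and put
\[
K'=L^\sharp(K\cap R).
\]
This is a subgroup because $R$ normalizes $L^\sharp$. By Lemma~\ref{l: sharp} it lies in $K$, and $|K:K'|=|\bK:L|$.

We check that $K'$ is tame in $G$, using Lemma~\ref{l: tame} at each stage. The group $L^\sharp R$ is the preimage of $L$, so it is tame in $G$. The group $K\cap R$ is tame in $R$, so its image under the epimorphism $R\to L^\sharp R/L^\sharp$ is tame. The preimage of this image in $L^\sharp R$ is $K'$. Hence $K'$ is tame in $L^\sharp R$, and therefore in $G$. Finally,
\[
|G:K'|=|G:M|\,|M:K|\,|K:K'|\leq|\Delta|\cdot|M:G_\omega|^{k+C}\cdot|\Delta|^{k+c_0}\leq t^{k+C}.\qedhere
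\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: factors}]
(1) Let $T$ be a composition factor that is not alternating, and let $S$ be minimal among the subnormal subgroups of $G$ having $T$ as a composition factor. Then every non-trivial quotient of $S$ has $T$ as a composition factor. Choose a point moved by $S$, and apply Theorem~\ref{t: main} to its orbit. At some step $G_i>G_{i+1}$ of the resulting chain we have $S\leq G_i$ and $S\not\leq G_{i+1}$. The image of $S$ in the group induced on the cosets is a non-trivial subnormal subgroup, so that group has $T$ as a composition factor. The step is therefore normal, and $|T|\leq|G_i:G_{i+1}|\leq t^{k+C}$.

(2) Start with a point stabilizer, and repeatedly pass to the kernel of the action on the neighbourhood of a vertex that is already fixed. As the graph is connected, we can reach the trivial group in this way. By Lemma~\ref{l: inherit}, each factor of this subnormal series is a permutation group of degree at most $d$ and relational complexity at most $k$. Now apply (1).

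(3) If the chain in Theorem~\ref{t: main} had an alternating step, then the first such step would begin at a subnormal subgroup of $G$. This would give a composition factor $\Alt(n)$ with $n\geq7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: primitive}]
Let $k=\RC(G)$. Hypothesis~\ref{h} holds with $K=M=G_\omega$ and $R=1$. Proposition~\ref{p: step} gives $|G_\omega|\leq t^{k+c_0}$, so $|G|\leq t^{k+c_0+1}$. This proves the first inequality. Halasi, Liebeck and Mar\'oti \cite[Theorem~1.1]{hlm} showed that every primitive group of degree $t$ satisfies $\base(G)\leq2\log|G|/\log t+24$. Hence $\base(G)\leq2k+2c_0+26\leq2k+C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcp} L.~Babai, P.~J. Cameron and P.~P. P\'alfy, \emph{On the orders of primitive groups with restricted nonabelian composition factors}, J. Algebra \textbf{79} (1982).

\bibitem{bg} T.~C. Burness and M.~Giudici, \emph{Classical groups, derangements and primes}, Cambridge University Press, 2016.

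\bibitem{cherlin1} G.~Cherlin, \emph{Sporadic homogeneous structures}, The Gelfand Mathematical Seminars, 1996--1999, Birkh\"auser, 2000.

\bibitem{cherlin2} G.~Cherlin, \emph{On the relational complexity of a finite permutation group}, J. Algebraic Combin. \textbf{43} (2016).

\bibitem{cl} G.~Cherlin and A.~H. Lachlan, \emph{Stable finitely homogeneous structures}, Trans. Amer. Math. Soc. \textbf{296} (1986).

\bibitem{cms} G.~Cherlin, G.~Martin and D.~Saracino, \emph{Arities of permutation groups: wreath products and $k$-sets}, J. Combin. Theory Ser. A \textbf{74} (1996).

\bibitem{dvg} C.~del Valle and N.~Gill, \emph{The binary actions of sporadic groups}, arXiv:2609.02508.

\bibitem{dvgs} C.~del Valle, N.~Gill and P.~Spiga, \emph{On the maximum relational complexity of affine groups}, arXiv:2610.20077.

\bibitem{dm} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

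\bibitem{dhm} H.~Duyan, Z.~Halasi and A.~Mar\'oti, \emph{A proof of Pyber's base size conjecture}, Adv. Math. \textbf{331} (2018); numbering as in arXiv:1611.09487.

\bibitem{fkr} S.~D. Freedman, V.~Kelsey and C.~M. Roney-Dougal, \emph{The relational complexity of linear groups acting on subspaces}, J. Group Theory \textbf{27} (2024).

\bibitem{glis} N.~Gill, M.~W. Liebeck and P.~Spiga, \emph{Cherlin's conjecture for finite primitive binary permutation groups}, Lecture Notes in Mathematics 2302, Springer, 2022.

\bibitem{glos} N.~Gill, B.~Lod\`a and P.~Spiga, \emph{On the height and relational complexity of a finite permutation group}, Nagoya Math. J. \textbf{246} (2022); arXiv:2005.03942.

\bibitem{hlm} Z.~Halasi, M.~W. Liebeck and A.~Mar\'oti, \emph{Base sizes of primitive groups: bounds with explicit constants}, J. Algebra \textbf{521} (2019).

\bibitem{hrd} H.~Y. Huang and C.~M. Roney-Dougal, \emph{Greedy bases and relational complexity of diagonal type groups}, arXiv:2605.16032.

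\bibitem{krd} V.~Kelsey and C.~M. Roney-Dougal, \emph{On relational complexity and base size of finite primitive groups}, Pacific J. Math. \textbf{318} (2022).

\bibitem{kl} P.~Kleidman and M.~W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{lachlan} A.~H. Lachlan, \emph{On countable stable structures which are homogeneous for a finite relational language}, Israel J. Math. \textbf{49} (1984).

\bibitem{ls99} M.~W. Liebeck and A.~Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{ls14} M.~W. Liebeck and A.~Shalev, \emph{Bases of primitive linear groups II}, J. Algebra \textbf{403} (2014).

\bibitem{ps} C.~E. Praeger and J.~Saxl, \emph{On the orders of primitive permutation groups}, Bull. London Math. Soc. \textbf{12} (1980).

\bibitem{wielandt} H.~Wielandt, \emph{Eine Verallgemeinerung der invarianten Untergruppen}, Math. Z. \textbf{45} (1939).

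\bibitem{wiscons} J.~Wiscons, \emph{A reduction theorem for primitive binary permutation groups}, Bull. London Math. Soc. \textbf{48} (2016).

\end{thebibliography}

\end{document}
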